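\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title{\bf Risk-Set Matching without Replacement:\\ Estimand, Consistency and Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study treatments that can start at any time. In sequential risk-set matching, each newly treated subject is matched to $M$ subjects who are still untreated, and all of them are withdrawn from further matching. We show that every such design that balances the past estimates the effect of multiplying the hazard of treatment by $M+1$. In particular, pairs estimate the effect of doubling it. The result allows arbitrary measured time-varying confounders, needs neither positivity nor smoothness, and comes with a central limit theorem. Nearest-neighbour matching on a finite-dimensional covariate history is consistent. Nearest-neighbour matching on the time-dependent propensity score can be inconsistent, even when the score is known and treatment has no effect. Matching within rank blocks of the same score restores consistency, and a regression adjustment then gives valid confidence intervals under a product rate condition.
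\end{abstract}

\section{Introduction}

Matching is a standard way to compare treated and untreated subjects in an observational study. Much is known about its large-sample behaviour when treatment is decided once, at baseline. \citet{ai06,ai11,ai16} developed the theory for matching with replacement. Without replacement, limit theory is available when controls are plentiful \citep{ai12,jin}. When propensity scores exceed one half, controls run out and the estimator is in general inconsistent \citep{savje}.

Many treatments are instead started during follow-up, in response to evolving covariates. For example, \citet{lpr} studied a surgery for interstitial cystitis that is given in response to symptoms. They introduced \emph{risk-set matching}, in which a patient operated on at time $t$ is paired with a patient who has a similar history and has not had surgery by $t$. The control may be treated later. \citet{lu} proposed matching on a time-dependent propensity score from a Cox model, and described a sequential algorithm that works through the treatment times in order and uses each subject at most once. See \citet{thomas} for a review.

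The sequential algorithm has a feature with no counterpart at baseline. Treated subjects and controls come from one pool, so a patient taken as a control in March is no longer available as a treated subject in June. The algorithm therefore selects its own treated population. What causal effect does the matched difference estimate, and does it converge at all?

To our knowledge these questions have remained open. The arguments of \citet{lpr} and \citet{lu} concern a given pair that is matched exactly. Large-sample inference for time-dependent treatments has been developed for matching with replacement \citep{lsh,gp}, and for controls drawn from a separate never-treated sample \citep{lv}. In neither case does the choice of controls deplete the future treated group. For the related rolling-cohort designs of vaccine studies, \citet{wu} point out that the estimand is defined only implicitly, through the population that the matching produces.

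In this paper we answer both questions for sequential matching without replacement in continuous time. With $M$ controls per set, the estimand is the effect of multiplying every subject's hazard of treatment by $M+1$. This is an incremental effect in the sense of \citet{kennedy} and \citet{ying}. We obtain it from a finite-sample decomposition that holds for every rule that does not look ahead. We then show that nearest-neighbour matching is consistent when applied to the covariate history, and can be inconsistent when applied to the true propensity score. Finally, we give a rule that uses the same score and is consistent, and we derive a limit law and a variance estimator.

\section{Risk-set matching and its estimand}\label{sec:setup}

Let $\cF_t$, $0\le t\le\tau$, be the observed history of one subject, a filtration satisfying the usual conditions. Let the stopping time $T>0$ be the time at which treatment starts, with $T=\infty$ if it has not started by $\tau$. Write $N(t)=1(T\le t)$ and $\Delta=N(\tau)$. The outcome $Y$ is $\cF_\tau$-measurable. For a process $H$, let $\|H\|^2=E\int_0^{T\wedge\tau}H(t)^2dt$, and let $\|H\|_\infty$ be its uniform bound.

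\begin{assump}[Treatment Intensity]\label{a:int}
$N$ has a predictable intensity $\lambda$, equal to zero after $T$, and $\|\lambda\|<\infty$.
\end{assump}
\begin{assump}[Bounded Outcome]\label{a:y}
$|Y|\le1$.
\end{assump}

Both assumptions are in force throughout. The hazard may depend on the whole past, may vanish, and need not be bounded.

Fix an integer $M\ge1$ and put $\theta=M+1$. We observe $n$ independent subjects, indexed by a subscript $i$, where $n$ is a multiple of $\theta$. Let $\cG_t$ be the usual augmentation of their joint history. The \emph{pool} $\cR(t)$ consists of the subjects not matched before $t$. A \emph{matching rule} assigns to each $i\in\cR(t)$ a set $J_i(t)\subset\cR(t)\setminus\{i\}$ of size $M$, predictably with respect to $\cG_t$. If a pool member $i$ starts treatment at $t$, it becomes an \emph{index subject}, the members of $J_i(t)$ become its controls, and all $\theta$ subjects leave the pool. The size of the pool remains a multiple of $\theta$, so controls are always available.

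Let $\cI$ be the set of index subjects. We study the matched difference and, for a bounded predictable process $H$, its imbalance at the time of matching:
\[
\hat\delta=\frac1n\sum_{i\in\cI}\sum_{j\in J_i(T_i)}(Y_i-Y_j),\qquad
B_n(H)=\frac1n\sum_{i\in\cI}\sum_{j\in J_i(T_i)}\{H_i(T_i)-H_j(T_i)\}.
\]
A sequence of rules \emph{balances} $H$ if $B_n(H)\to0$ in probability. It is \emph{balancing} if it balances every bounded predictable $H$. This is the purpose of matching: index subjects and controls should be alike in every feature of their past.

To describe the limit of $\hat\delta$, define
\begin{equation}\label{eq:W}
W(t)=\theta^{N(t)}\exp\Big\{-M\int_0^t\lambda(v)\,dv\Big\}.
\end{equation}
Since $dW=MW_-(dN-\lambda\,dt)$ and $0<W\le\theta$, the process $W$ is a martingale. Here and below a minus subscript denotes left limits. Let $P_\theta$ have density $W(\tau)$ with respect to the law of one subject, and write $E_\theta$ for its expectation. Under $P_\theta$ the intensity of $N$ is $\theta\lambda$. Put
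\[
\delta=E_\theta(Y)-E(Y),\qquad V(t)=E_\theta(Y\mid\cF_t),
\]
taking right-continuous versions of all conditional expectations.

\begin{rem}
With baseline covariates, and under consistency and no unmeasured confounding, \citet{ying} showed that $E_\theta(Y)$ is the mean outcome when the hazard of treatment is multiplied by $\theta$. The fact that \eqref{eq:W} is a valid density without positivity is spelled out by \citet[Remark~1]{zhao}. With time-varying covariates, \eqref{eq:W} is a likelihood ratio of the kind used by \citet{roysland}, and has the same reading when there is no unmeasured confounding. Our theorems concern the functional $\delta$ and use no causal assumption.
\end{rem}

Give subject $i$ the weight $w_i=\theta$ if it is an index subject, $w_i=0$ if it is a control, and $w_i=1$ if it is never matched. Then $\hat\delta=n^{-1}\sum_i(w_i-1)Y_i$. Informally, a subject with hazard $\lambda$ should be taken as a control at rate $M\lambda$. It then escapes this fate with probability $\exp(-M\int\lambda)$, so that $w_i$ has mean $W_i(\tau)$ given its own history. The next theorem replaces this reasoning by an exact statement. Let $S_i$ be the time at which subject $i$ is matched, and set
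\[
\xi_i=(w_i-1)\{Y_i-V_i(S_i-)\},
\]
with $S_i=\infty$ and $\xi_i=0$ if it is never matched.

\begin{thm}[Estimand]\label{t:main}
For every $n$ and every matching rule,
\begin{equation}\label{eq:main}
\hat\delta=\frac1n\sum_{i=1}^n\xi_i+B_n(V_-),\qquad
E\prod_{i\in A}(\xi_i-\delta)=0\quad\text{for every nonempty }A\subset\{1,\dots,n\}.
\end{equation}
Consequently $E\{\hat\delta-\delta-B_n(V_-)\}^2\le4M^2/n$, and $\hat\delta\to\delta$ in probability if and only if the rules balance $V_-$.
\end{thm}

The proof is in Section~\ref{s:main} of the Supplementary Material. Martingale methods were brought to matching by \citet{ai12}. The martingale used here evaluates the weighted sample against the value process $V$, as is done for particle approximations of Feynman--Kac formulae \citep{delmoral}.

\begin{cor}\label{c:lln}
For a balancing sequence of rules, $n^{-1}\sum_iw_if_i\to E_\theta(f)$ in probability for every bounded $\cF_\tau$-measurable $f$. If also $\pr(T\le\tau)>0$, then in probability
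\[
\frac1{|\cI|}\sum_{i\in\cI}f_i\to E_\theta(f\mid T\le\tau),\qquad
\frac1{|\cI|}\sum_{i\in\cI}\Big(Y_i-\frac1M\sum_{j\in J_i(T_i)}Y_j\Big)\to\frac{\theta\,\delta}{M\,P_\theta(T\le\tau)}.
\]
\end{cor}

Thus the index subjects represent those who would be treated if the hazard were $M+1$ times as large. Changing the number of controls changes the estimand as well as the precision.

\section{Nearest-neighbour matching}

We now ask whether the usual rules achieve balance. Let $X(t)$ be a bounded predictable process in $\mathbb R^d$. \emph{Nearest-neighbour matching on $X$} takes $J_i(t)$ to be the $M$ other pool members closest to $X_i(t)$ in Euclidean distance. Ties are broken in the order $i+1,i+2,\dots$ modulo $n$.

\begin{thm}[Matching on Covariates]\label{t:cov}
Nearest-neighbour matching on $X$ balances every process $H$ that equals $h\{t,X(t)\}$ for $t\le T$, with $h$ bounded and Borel. If $\lambda$ is bounded, then $E|B_n(H)|=O(n^{-1/d})$ when $h$ is Lipschitz in $x$ uniformly in $t$, and $E|B_n(H)|=O(n^{-1})$ when $X$ takes finitely many values.
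\end{thm}

The proof is in Section~\ref{s:cov}. It follows that $\hat\delta$ is consistent whenever $V(t-)$ is a function of $t$ and $X(t)$ for $t\le T$. If $X(t)$ records the whole pretreatment history, for instance all measurements from a bounded number of visits, the rule is balancing. No analogue of the bound of one half on the propensity score is needed.

Histories are usually long, and the appeal of a propensity score is that one number can replace them. The next result shows that this reduction fails for the sequential nearest-neighbour algorithm. Let $Y$ be Bernoulli$(1/2)$ and let $U,U'$ be uniform on $[0,1]$, all independent and determined at time zero. For a fixed time $s<\tau$, let
\begin{equation}\label{eq:ex}
X(t)=\begin{cases}U'-3,&Y=1\text{ and }t\le s,\\ U,&\text{otherwise},\end{cases}
\qquad \lambda(t)=e^{X(t)}1(t\le T).
\end{equation}
Treatment has no effect on $Y$, so $\delta=0$. The Cox model holds with linear predictor $X(t)$, and the hazard of an untreated subject is bounded away from zero and infinity.

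\begin{thm}[Inconsistency of Matching on the Propensity Score]\label{t:bad}
There exist $0<s<\tau$ and $c>0$ such that, in model \eqref{eq:ex} with $M=1$, nearest-neighbour matching on the true linear predictor satisfies $\pr(\hat\delta>c)\to1$.
\end{thm}

The proof is in Section~\ref{s:bad}. Any nonzero fitted Cox coefficient gives the same matches, and the paired $t$-test rejects the true null hypothesis with probability tending to one.

The cause differs from that in \citet{savje}. There is no shortage of controls, and by Theorem~\ref{t:cov} every bounded function of the current score is balanced. The difficulty is that being a nearest neighbour is not a symmetric relation. Repeated removal of neighbouring pairs leaves the remaining scores in small clusters. A subject whose score has just changed tends to land between clusters, where it is chosen as a control too rarely. Dependence of the matching on the treatment labels is known to affect randomization inference \citep{ph}. Here it biases the estimator at first order.

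\section{Estimation and Inference}

We first give a limit law that is common to all balancing rules. Let $Q(t)=E(Y\mid\cF_t)$ and $Q_2(t)=E(Y^2\mid\cF_t)$, and define
\begin{align*}
\rho(t)&=Q_2(t-)-2Q(t-)V(t-)+V(t-)^2,\\
\sigma^2&=\frac M\theta E_\theta\Big(\Delta\big[M\{Y-V(T-)\}^2+\rho(T)\big]\Big)-\delta^2 .
\end{align*}

\begin{thm}[Asymptotic Normality]\label{t:clt}
For a balancing sequence of rules, $n^{-1}\sum_i(\xi_i-\delta)^2\to\sigma^2$ in probability, and
\[
\sqrt n\,\{\hat\delta-\delta-B_n(V_-)\}\rightsquigarrow\mathcal N(0,\sigma^2).
\]
\end{thm}

The proof is in Section~\ref{s:clt}. The term $B_n(V_-)$ plays the role of the conditional bias in \citet{ai06}. By Theorem~\ref{t:cov} it can be dropped when the hazard is bounded and one matches on a complete history that takes finitely many values.

For general histories we propose \emph{rank-block matching}. Let $\hat\lambda\ge0$ be a predictable working hazard, computed from a subject's own past. At each time, sort the pool by $\hat\lambda_i(t)$, breaking ties by label, and cut the sorted list into consecutive blocks of size $\theta$. Let $J_i(t)$ be the other members of the block containing $i$. For pairs, a newly treated subject of odd rank takes the next subject above it, and one of even rank takes the next below. Only ranks are used, so the baseline hazard of a Cox model is not needed. This rule is symmetric: $j\in J_i(t)$ if and only if $i\in J_j(t)$.

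We also use a regression adjustment, in the spirit of \citet{ai11}. Let $\hat V$ be a predictable estimate of $V_-$ with $|\hat V|\le1$. It can be obtained by regressing an estimate of $YW(\tau)/W(t)$ on the history. Put
\[
\hat\xi_i=(w_i-1)\{Y_i-\hat V_i(S_i)\},\qquad
\hat\delta_{\rm adj}=\frac1n\sum_{i=1}^n\hat\xi_i,\qquad
\hat\sigma^2=\frac1n\sum_{i=1}^n(\hat\xi_i-\hat\delta_{\rm adj})^2 .
\]
In the next theorem $\hat\lambda$ and $\hat V$ are either fixed or fitted on an independent training sample, and norms are conditional on that sample.

\begin{thm}[Rank-Block Matching]\label{t:rank}
Under rank-block matching:
\begin{enumerate}
\item[(a)] If $\|\hat\lambda-\lambda\|=o_p(1)$, the rule is balancing, and $\hat\delta\to\delta$ in probability.
\item[(b)] If $\hat\lambda=\lambda$ and $\lambda$ is bounded, then $|E(\hat\delta)-\delta|\le M\theta\tau\|\lambda\|_\infty/n$ for every $n$.
\item[(c)] If $\|\hat\lambda-\lambda\|+\|\hat V-V_-\|=o_p(1)$ and $\|\hat\lambda-\lambda\|\,\|\hat V-V_-\|=o_p(n^{-1/2})$, then $\sqrt n(\hat\delta_{\rm adj}-\delta)\rightsquigarrow\mathcal N(0,\sigma^2)$ and $\hat\sigma^2\to\sigma^2$ in probability.
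\end{enumerate}
\end{thm}

The proof is in Section~\ref{s:rank}. Part (b) applies to model \eqref{eq:ex}, where it reduces a bias of constant order to $O(n^{-1})$. By part (c), the interval $\hat\delta_{\rm adj}\pm z_{1-\alpha/2}\hat\sigma/\sqrt n$ has asymptotic coverage $1-\alpha$ when $\sigma>0$. If the two errors decay polynomially in the training size, with exponents summing to more than $1/2$, a vanishing fraction of the data suffices for training. For point estimation with a Cox score, no training sample or adjustment is needed.

\begin{cor}\label{c:cox}
Suppose $\lambda(t)=\lambda_0(t)\exp\{\beta^\top X(t)\}1(t\le T)$ with $\lambda_0$ and $X$ bounded. Let $\hat\beta$ be a $\sqrt n$-consistent estimate from the same sample, rounded to the lattice $n^{-1/2}\mathbb Z^d$. Then rank-block matching on $\hat\beta^\top X(t)$ gives $\hat\delta-\delta=O_p(n^{-1/2})$.
\end{cor}

\begin{rem}
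The results concern sequential rules that use each subject at most once. They do not cover the simultaneous optimization over all times in \citet{lpr}, or designs in which a control re-enters when treated. For the unadjusted estimator under rank-block matching we prove a rate and a bias bound, but no limit law. We make no claim of semiparametric efficiency.
\end{rem}

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplementary Material}

\section{Proofs of Theorems}

\subsection{Notation}\label{s:not}

The letter $C$ denotes a constant that does not depend on $n$ and may change between lines. Let $0=\nu_0\le\nu_1\le\dots\le\nu_{n/\theta+1}=\tau$, where $\nu_k$ is the time at which the $k$th set is formed, or $\tau$ if there is no such set. Let $w_i(t)=1+(w_i-1)1(S_i<t)$.

We use two facts repeatedly. First, $T_i$ has no atom in $[0,\tau]$ and is independent of the other subjects. A c\`adl\`ag path has countably many jumps, so almost surely none of $N_j,V_j,Q_j,Q_{2,j}$ jumps at $T_i$ when $j\ne i$. In particular, these processes are continuous at $S_j$ when $j$ is a control.

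Second, by independence $N_i$ has intensity $\lambda_i$ with respect to $\cG_t$. For bounded predictable $H$, put
\[
D_i(t)=1\{i\in\cR(t)\}\sum_{j\in J_i(t)}\{H_i(t)-H_j(t)\},\qquad
A_n(H)=\frac1n\sum_i\int_0^\tau D_i\lambda_i\,dt .
\]
Then $D_i$ is bounded and predictable, and $B_n(H)=n^{-1}\sum_i\int D_i\,dN_i$. Hence $EB_n(H)=EA_n(H)$, and
\begin{equation}\label{eq:comp}
E|B_n(H)|\le\frac1nE\int_0^\tau\sum_i|D_i|\lambda_i\,dt,\qquad
E\{B_n(H)-A_n(H)\}^2=\frac1{n^2}E\int_0^\tau\sum_iD_i^2\lambda_i\,dt .
\end{equation}

\subsection{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:lln}}\label{s:main}

The lemmas stated in this section are proved in Section~\ref{s:lem}.

\begin{lem}\label{l:prod}
Let $K^1,\dots,K^r$ be bounded c\`adl\`ag martingales of one subject, and let $z$ be bounded and $\cF_0$-measurable with mean zero. Let $a_i^l$ be bounded processes that equal a $\cG_{\nu_k}$-measurable variable on each interval $(\nu_k,\nu_{k+1}]$. Put
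\[
Z_i(t)=z_i+\sum_{l=1}^r\int_0^ta_i^l\,dK_i^l .
\]
Then $E\prod_{i\in A}Z_i(\tau)=0$ for every nonempty $A\subset\{1,\dots,n\}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first identity in \eqref{eq:main} holds because $B_n(H)=n^{-1}\sum_i(w_i-1)H_i(S_i)$. For the second, define
\[
K(t)=V(t)+M\{V(T)-V(T-)\}N(t).
\]
By Bayes' formula, $W(t)V(t)=E\{W(\tau)Y\mid\cF_t\}$ is a martingale. The process $W$ has finite variation, and its only jump is $MW(T-)$, at $T$. Integration by parts therefore gives
\[
d(WV)=W_-\,dV+V_-\,dW+MW_-(V-V_-)\,dN=W_-\,dK+V_-\,dW.
\]
Since $1/W_-$ is locally bounded, $K$ is a local martingale under the observed law. It is bounded, so it is a martingale.

We claim that
\begin{equation}\label{eq:path}
V_i(0)+\int_0^\tau w_i(t)\,dK_i(t)=Y_i+\xi_i .
\end{equation}
If $i$ is never matched, then $T_i=\infty$, and the left side is $K_i(\tau)=Y_i$. If $i$ is a control, then $S_i<T_i$, and the left side is $K_i(S_i)=V_i(S_i-)=Y_i+\xi_i$. If $i$ is an index subject, the left side is
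\[
K_i(\tau)+M\{K_i(\tau)-K_i(T_i)\}=Y_i+M\{V_i(T_i)-V_i(T_i-)\}+M\{Y_i-V_i(T_i)\}=Y_i+\xi_i .
\]
This proves \eqref{eq:path}. As $Y_i=Q_i(\tau)$, we obtain
\[
\xi_i-\delta=\{V_i(0)-Q_i(0)-\delta\}+\int_0^\tau w_i(t)\,dK_i(t)-\int_0^\tau dQ_i(t).
\]
The term in braces has mean zero, because $W(0)=1$ and so $P_\theta$ agrees with the observed law on $\cF_0$. Lemma~\ref{l:prod} now gives \eqref{eq:main}. In particular, the $\xi_i$ have mean $\delta$ and are uncorrelated. The remaining claims follow from $|\xi_i|\le2M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:lln}]
Apply Theorem~\ref{t:main} with a multiple of $f$ as the outcome, and the law of large numbers to $n^{-1}\sum_if_i$. This gives the first claim. Since $1(i\in\cI)=w_i\Delta_i/\theta$, it follows that
\begin{equation}\label{eq:index}
\frac1n\sum_{i\in\cI}f_i\to\frac1\theta E_\theta(\Delta f)\quad\text{in probability}.
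\end{equation}
Taking $f=1$ gives the limit of $|\cI|/n$. The average matched difference equals $n\hat\delta/(M|\cI|)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:cov}}\label{s:cov}

After a translation and a change of scale, we may assume that $X(t)\in[0,1]^d$.

\begin{lem}\label{l:geo}
Under nearest-neighbour matching, let $r_i$ be the largest distance from $X_i(t)$ to $X_j(t)$, $j\in J_i(t)$. There is a constant $C$, depending only on $d$ and $M$, such that $\sum_{i\in\cR(t)}r_i\le Cn^{1-1/d}$ and each subject belongs to at most $C$ of the sets $J_i(t)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:cov}]
Let $g(t,x)$ be bounded and Lipschitz in $x$ with constant $L_g$. By Lemma~\ref{l:geo},
\[
\sum_i|D_i(t)|\le CL_gn^{1-1/d}+C\sum_{i=1}^n|h-g|\{t,X_i(t)\}.
\]
For any $L>0$ we have $|D_i|\lambda_i\le L|D_i|+2M\|h\|_\infty\lambda_i1(\lambda_i>L)$. Thus \eqref{eq:comp} gives
\[
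E|B_n(H)|\le CLL_gn^{-1/d}+CL\,E\int_0^\tau|h-g|\{t,X(t)\}\,dt+2M\|h\|_\infty E\int_0^\tau\lambda1(\lambda>L)\,dt .
\]
Choose $L$ to make the last term small. Lipschitz functions are dense in $L^1$ of any finite Borel measure on $[0,\tau]\times[0,1]^d$, so we can then choose $g$ to make the second term small. Letting $n\to\infty$ proves balance.

If $\lambda$ is bounded and $h$ is Lipschitz, take $L=\|\lambda\|_\infty$ and $g=h$. If $X$ takes $k$ values, then $D_i=0$ unless the value $X_i(t)$ is held by at most $M$ pool members. At most $kM$ of the $D_i$ are then nonzero, and \eqref{eq:comp} gives the rate $n^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:bad}}\label{s:bad}

\begin{proof}
Call $Y$ the type of a subject, and write $\tau=s+u$. Constants in Steps 1--4 do not depend on $s$ or $u$. All hazards are at most $e$, and almost surely there are no ties in distance.

\emph{Step 1: the drift after time $s$.} For disjoint finite sets $\Phi,\Psi\subset[0,1]$, define
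\[
G(\Phi,\Psi)=\sum_{z\in\Phi\cup\Psi}e^z\big[1(z\in\Psi)-1\{\mathrm{nn}(z)\in\Psi\}\big],
\]
where $\mathrm{nn}(z)$ is the nearest other point of $\Phi\cup\Psi$. Set $G=0$ if there are fewer than two points. Deleting a point affects only its own term and those of the two adjacent points, so it changes $G$ by at most $C$.

Let $\Phi_t$ and $\Psi_t$ be the values of $U$ among the subjects of types 0 and 1 left in the pool after time $t$. Up to time $s$, distances are at most 1 within a type and at least 2 between types. A mixed pair can then form only when the last member of a type is treated, so at most one forms. After time $s$, the drift $\sum_iD_i\lambda_i$ for $H=Y$ equals $G(\Phi_{t-},\Psi_{t-})$. Pairs form at total rate at most $en$. Hence
\begin{equation}\label{eq:drift}
nE(\hat\delta)\ge\int_s^{s+u}EG(\Phi_t,\Psi_t)\,dt-1\ge u\,EG(\Phi_s,\Psi_s)-Cnu^2-1 .
\end{equation}

\emph{Step 2: an expansion in $s$.} Let $\Phi^\circ_t$ start from $n_0$ independent uniform points and evolve with generator
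\[
\cL f(\Phi)=\sum_{x\in\Phi}e^x\{f(\Phi\setminus\{x,x^*\})-f(\Phi)\},
\]
where $x^*$ is the nearest other point of $\Phi$. The chain stops when fewer than two points remain. Let $\Psi$ consist of $n_1$ further independent uniform points, and put $F(t)=EG(\Phi^\circ_t,\Psi)$. Given the set $\Phi^\circ_0\cup\Psi$, all its points have the same probability of belonging to $\Psi$. Therefore $F(0)=0$.

For fixed $\Psi$, write $\cL G=\sum_{x\in\Phi}e^x\gamma_x$, where $\gamma_x=G(\Phi\setminus\{x,x^*\},\Psi)-G(\Phi,\Psi)$. Each $\gamma_x$ is bounded by $C$, and is determined by $x$ and the three points of $\Phi$ on either side of it. Deleting a pair thus changes a bounded number of the summands of $\cL G$. It follows that $|\cL^2G|\le Cn_0$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
F(s)\ge sF'(0)-Cn_0s^2,\qquad F'(0)=n_0E(e^x\gamma_x),
\end{equation}
where $x$ is the first of the $n_0$ initial points.

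\emph{Step 3: the derivative.} Let $n_0\to\infty$ with $n_1/n_0\to1$. Centre the configuration at $x$ and rescale by $n_0$. On bounded windows, $\Phi^\circ_0\setminus\{x\}$ and $\Psi$ converge in total variation to independent Poisson processes of rate one. The variable $\gamma_x$ is bounded and depends on a window of rescaled length $O_p(1)$, on which $e^z=e^x+o_p(1)$. Hence
\[
F'(0)/n_0\to\kappa\int_0^1e^{2x}dx,
\]
where $\kappa$ is the mean of $\gamma_x$ in the Poisson model with all weights $e^z$ replaced by one.

To compute $\kappa$, first integrate over $\Psi$. Put $f(a,b)=e^{-2\min(a,b)}$. A point of $\Phi$ with adjacent $\Phi$-gaps $a,b$ has its nearest neighbour in $\Psi$ with probability $1-f(a,b)$. In a $\Phi$-gap of length $a$, the expected number of points of $\Psi$ with nearest neighbour in $\Phi$ is $\int_0^af(y,a-y)\,dy=1-e^{-a}$. Deleting a pair reduces both the number of points and the number of gaps by two. So $\kappa$ is the expected change in
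\[
\sum_{\text{points}}f(\text{adjacent gaps})-\sum_{\text{gaps}}e^{-\text{length}} .
\]
List five consecutive gaps as $a',a,\ell,b,b'$, with $x$ between $a$ and $\ell$, and $x^*$ between $\ell$ and $b$. Then $\ell$ is exponential with rate two, and $a-\ell,b,a',b'$ are exponential with rate one, all five being independent. The deletion creates a gap of length $L=a+\ell+b$. For fixed $y$ we have $Ef(a',y)=\frac13+\frac23e^{-3y}$. Direct calculation gives
\begin{gather*}
Ef(a',L)=Ef(L,b')=\tfrac{11}{32},\quad Ef(a',a)=\tfrac25,\quad Ef(a,\ell)=\tfrac12,\quad Ef(\ell,b)=\tfrac35,\quad Ef(b,b')=\tfrac12,\\
Ee^{-L}=\tfrac18,\quad Ee^{-a}=\tfrac13,\quad Ee^{-\ell}=\tfrac23,\quad Ee^{-b}=\tfrac12 .
\end{gather*}
Therefore $\kappa=(\frac{11}{16}-2)-(\frac18-\frac32)=\frac1{16}$, and $F'(0)/n_0\to(e^2-1)/32>1/6$.

This holds along every sequence with $n_0\to\infty$ and $n_1/n_0\to1$. So there is $\epsilon>0$ such that $F'(0)\ge n_0/6$ whenever $n_0\ge1/\epsilon$ and $|n_1/n_0-1|\le\epsilon$. By \eqref{eq:taylor}, $F(s)\ge n_0s/12$ for all such $n_0,n_1$, once $s$ is below an absolute constant.

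\emph{Step 4: positive bias.} Run the algorithm on $[0,s]$ separately within each type, leaving any lone survivor in place. Let $n_0$ be the initial number of type 0, and $n_1$ the number of survivors of type 1. The values of $U$ for type 1 have played no role up to time $s$. Given $(n_0,n_1)$, the two sets of surviving $U$-values therefore have the law of $(\Phi^\circ_s,\Psi)$.

Each type initially has $n/2+o_p(n)$ members, and at most $esn+o_p(n)$ subjects are treated by time $s$. Fix $s$ small enough. With probability tending to one, $|n_1/n_0-1|\le\epsilon$ and both types keep at least two members, in which case the separate runs agree with the actual run. Since $|G|\le en$, we obtain $\liminf EG(\Phi_s,\Psi_s)/n\ge s/24$. By \eqref{eq:drift},
\[
\liminf E(\hat\delta)\ge us/24-Cu^2>0
\]
for a small enough fixed $u$.

\emph{Step 5: concentration.} Replace one subject by an independent copy and run the algorithm on both samples. The symmetric difference of the two pools initially has two members. The runs act differently at a treatment time in only two cases. Either the treated subject belongs to the symmetric difference, or it belongs to both pools and selects different controls, at least one of which must belong to the symmetric difference. In each case one member leaves the symmetric difference and at most one enters. Its size therefore never exceeds two.

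A point on the line is the nearest neighbour of at most two others. So at any time at most six subjects can trigger such an event, and the total intensity is at most $6e$. The number of these events has a second moment bounded uniformly in $n$. Each changes the difference between the two values of $n\hat\delta$ by at most two. The Efron--Stein inequality gives $\mathrm{var}(n\hat\delta)\le Cn$, which together with Step 4 proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{t:clt}}\label{s:clt}

\begin{proof}
Put $\eta_j=\xi_j^2-\rho_j(S_j)$ if $j$ is a control, and $\eta_j=0$ otherwise. By the continuity at $S_j$ noted in Section~\ref{s:not},
\[
\eta_j=\int_0^\tau1\{w_j(t)=0\}\,\{dQ_{2,j}(t)-2V_j(S_j)\,dQ_j(t)\}.
\]
By Lemma~\ref{l:prod}, these bounded variables have mean zero and are uncorrelated, so $n^{-1}\sum_j\eta_j=o_p(1)$. The sum of $\rho_j(S_j)$ over all controls equals $M\sum_{i\in\cI}\rho_i(T_i)-nB_n(\rho)$. Hence
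\[
\frac1n\sum_i\xi_i^2=\frac Mn\sum_{i\in\cI}\big[M\{Y_i-V_i(T_i-)\}^2+\rho_i(T_i)\big]-B_n(\rho)+o_p(1).
\]
By balance and \eqref{eq:index}, this converges in probability to $\sigma^2+\delta^2$. As $n^{-1}\sum_i\xi_i\to\delta$, the first claim follows.

For the second we use the product argument of \citet{mcleish}. Fix $v\in\mathbb R$, and put $x_j=v(\xi_j-\delta)/\sqrt n$ and $\Pi_n=\prod_j(1+\mathrm ix_j)$. Expanding the product and using \eqref{eq:main} gives $E\Pi_n=1$. Since $|x_j|\le Cn^{-1/2}$, we have $|\Pi_n|\le C$ and
\[
\exp\Big(\mathrm i\sum_jx_j\Big)=\Pi_n\exp\Big\{-\frac12\sum_jx_j^2+O(n^{-1/2})\Big\},
\]
with a nonrandom bound on the remainder. The last factor is bounded and converges in probability to $e^{-v^2\sigma^2/2}$. So $E\exp(\mathrm i\sum_jx_j)\to e^{-v^2\sigma^2/2}$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{t:rank} and Corollary~\ref{c:cox}}\label{s:rank}

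\begin{lem}\label{l:rank}
Consider rank-block matching with a fixed $\hat\lambda$, and let $b_n=E\int_0^\tau\max_{i\le n}\{\hat\lambda_i(t)1(t\le T_i)\}\,dt$. For every bounded predictable $H$,
\begin{align*}
E|A_n(H)|&\le\theta\|\hat\lambda-\lambda\|\,\|H\|+M\theta\|H\|_\infty b_n/n,\\
E\{B_n(H)-A_n(H)\}^2&\le4M^2\|\lambda\|\,\|H\|_\infty\|H\|/n .
\end{align*}
Moreover, $b_n=o(n^{1/2})$ along any sequence with $\|\hat\lambda-\lambda\|\to0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
Condition on the training sample. By passing to subsequences along which the assumed rates hold almost surely, we may treat $\hat\lambda$ and $\hat V$ as fixed sequences.

Part (a) follows from Lemma~\ref{l:rank} and Theorem~\ref{t:main}. For part (b), Theorem~\ref{t:main} gives $E(\hat\delta)-\delta=EA_n(V_-)$. Now apply Lemma~\ref{l:rank} with $|V|\le1$ and $b_n\le\tau\|\lambda\|_\infty$.

For part (c), put $H=V_--\hat V$, so that $|H|\le2$ and
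\[
\hat\delta_{\rm adj}=\frac1n\sum_i\xi_i+B_n(H).
\]
Lemma~\ref{l:rank} and the assumed rates give $E|B_n(H)|=o(n^{-1/2})$. The rule is balancing by part (a), so Theorem~\ref{t:clt} gives the limit law. Next,
\[
\frac1n\sum_i(\hat\xi_i-\xi_i)^2=\frac{M\theta}n\sum_{i\in\cI}H_i(T_i)^2-B_n(H^2).
\]
The first term has mean at most $M\theta E\int\lambda H^2dt\le2M\theta\|\lambda\|\,\|H\|\to0$. The second is $o_p(1)$ by Lemma~\ref{l:rank}. Together with the first claim of Theorem~\ref{t:clt}, this gives $\hat\sigma^2\to\sigma^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cox}]
We use Le Cam's discretization device, as \citet{ai16} do. Fix $R>0$. For a nonrandom $\beta'$ with $|\beta'-\beta|\le Rn^{-1/2}$, let $\hat\delta(\beta')$ be the estimator that sorts on $\beta'^\top X(t)$. This ordering also sorts $\hat\lambda=\lambda_0\exp(\beta'^\top X)$, which is bounded and satisfies $\|\hat\lambda-\lambda\|=O(n^{-1/2})$. The proof of Lemma~\ref{l:rank} does not use the order within ties. That lemma and Theorem~\ref{t:main} give $E|\hat\delta(\beta')-\delta|\le C_Rn^{-1/2}$.

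The number of lattice points in this ball is bounded in $n$. So the maximum of $|\hat\delta(\beta')-\delta|$ over them is $O_p(n^{-1/2})$. For large $R$ and $n$, the estimate $\hat\beta$ is one of these points with probability arbitrarily close to one.
\end{proof}

\section{Proofs of Lemmas}\label{s:lem}

\subsection{Proof of Lemma~\ref{l:prod}}

\begin{proof}
By independence, any product $\prod_{i\in A'}K_i^{l_i}(t)$ over distinct subjects is a bounded martingale with respect to $\cG_t$. For $t\in[\nu_k,\nu_{k+1}]$, the variable $Z_i(t)$ is an affine function of $K_i^1(t),\dots,K_i^r(t)$ with bounded $\cG_{\nu_k}$-measurable coefficients. On this interval, $\prod_{i\in A}Z_i(t)$ is therefore a linear combination of such products, again with bounded $\cG_{\nu_k}$-measurable coefficients. Optional sampling gives
\[
E\Big\{\prod_{i\in A}Z_i(\nu_{k+1})\,\Big|\,\cG_{\nu_k}\Big\}=\prod_{i\in A}Z_i(\nu_k).
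\]
Iterating over $k$ yields $E\prod_{i\in A}Z_i(\tau)=E\prod_{i\in A}z_i=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:geo}}

\begin{proof}
Consider the open balls with centres $X_i(t)$ and radii $r_i/2$. If a point lay in $M+1$ of them, the centre with the largest $r_i$ would have $M$ other centres at distance less than $r_i$. This contradicts the definition of $r_i$. Comparing volumes gives $\sum_ir_i^d\le C$, and H\"older's inequality gives the first claim.

The second claim follows from the cone argument of \citet{stone}. Fix $j$ and place $X_j(t)$ at the origin. By the cyclic tie-breaking rule, at most $M$ other subjects at the origin select $j$. Cover the rest of $\mathbb R^d$ by finitely many cones, within each of which any two vectors make an angle less than $\pi/3$. If $y$ and $z$ lie in one cone and $0<|y|\le|z|$, then
\[
|z-y|^2<|z|^2+|y|^2-|y||z|\le|z|^2 .
\]
If $M+1$ subjects in one cone all selected $j$, the farthest from the origin would have $M$ subjects strictly closer to it than $j$, which is impossible. So each cone contributes at most $M$.
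\end{proof}

\subsection{Proof of Lemma~\ref{l:rank}}

\begin{proof}
All sums below are over the pool, whose members satisfy $t\le T_i$. By the symmetry of the rule,
\[
\sum_iD_i\lambda_i=\sum_{\text{blocks}}\ \sum_{\{i,j\}\subset\text{block}}(\lambda_i-\lambda_j)(H_i-H_j).
\]
Write $\lambda=\hat\lambda+\varepsilon$. Each block contains $M\theta/2$ pairs, and the ranges of $\hat\lambda$ over consecutive blocks sum to at most $\max_i\hat\lambda_i$. The part involving $\hat\lambda$ is therefore at most $M\theta\|H\|_\infty\max_i\hat\lambda_i$ in absolute value.

Within a block, $\sum_{\{i,j\}}(y_i-y_j)^2\le\theta\sum_iy_i^2$ for any numbers $y_i$. By the Cauchy--Schwarz inequality, the part involving $\varepsilon$ is at most $\theta(\sum_i\varepsilon_i^2)^{1/2}(\sum_iH_i^2)^{1/2}$ in absolute value. Integrating, taking expectations and applying the Cauchy--Schwarz inequality again gives the first bound.

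Next, $D_i^2\le2M\sum_{j\in J_i}(H_i^2+H_j^2)$, and each pool member belongs to exactly $M$ of the sets $J_i$. Hence
\[
\sum_iD_i^2\lambda_i\le4M^2\Big(\sum_i\lambda_i^2\Big)^{1/2}\Big(\sum_iH_i^4\Big)^{1/2},
\]
and \eqref{eq:comp} gives the second bound.

Finally, fix $L>0$. With the maximum and the sums now taken over all subjects with $t\le T_i$,
\[
\max_i\hat\lambda_i\le L+\Big\{\sum_i\lambda_i^21(\lambda_i>L)\Big\}^{1/2}+\Big(\sum_i\varepsilon_i^2\Big)^{1/2}.
\]
Thus $b_n\le L\tau+(n\tau)^{1/2}\{\|\lambda1(\lambda>L)\|+\|\hat\lambda-\lambda\|\}$. Divide by $n^{1/2}$, let $n\to\infty$, and then let $L\to\infty$.
\end{proof}

\end{document}
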